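\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{{\bf x}}
\newcommand{\0}{{\bf 0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\title{A Lyapunov function for the quasiregular tangent family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fletcher and Nicks introduced a quasiregular tangent map $T$ of $\R^3$ and
found the limit of every orbit of $\lambda T$ that starts off the invariant
plane. We deduce their theorem, for all $\lambda>0$ at once, from one
elementary inequality, which also gives a global rate of convergence. We then
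reprove their results on the invariant plane. For the theorem on
$\lambda>\sqrt2$, we replace an incorrect derivative estimate by an area
argument.
\end{abstract}

\section{Introduction}

The dynamics of $\tau_\lambda(\zeta)=\lambda\tan\zeta$ can be described
completely when $\lambda$ is positive. The description is due to Devaney and
Keen; for complex parameters see \cite{KK}.

\begin{thmA}[\cite{DK}]
For $\lambda>1$, let $\xi_0$ be the positive root of
\begin{equation}\label{xi}
\xi_0=\lambda\tanh\xi_0.
\end{equation}
Orbits of $\tau_\lambda$ in the upper and lower half-planes tend to
$\pm i\xi_0$ if $\lambda>1$, and to $0$ if $\lambda\le1$. The Julia set is
$\R$ if $\lambda\ge1$, and is locally a Cantor subset of $\R$ if $\lambda<1$.
\end{thmA}

Fletcher and Nicks \cite{FN} built a quasiregular analogue
$T:\R^3\to\R^3\cup\{\infty\}$ of the tangent and extended this picture to
$T_\lambda=\lambda T$. Their principal result, Theorem~\ref{main} below,
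describes all orbits in the two half-spaces. Having no Schwarz lemma
available, they prove it in several stages: a local attraction estimate,
monotonicity of $\max\{|x|,|y|\}/z$, bounds on the height of an orbit, a
compactness argument for each of the ranges $\lambda>1$ and $\lambda\le1$, and
a Taylor expansion that produces a petal when $\lambda=1$. We know of no other
proof. Schwarz--Pick and Denjoy--Wolff theorems have recently been obtained
for \emph{uniformly} quasiregular maps \cite{F}, but we do not use them.

We replace all these stages by one estimate for the function
\[ V(\x)=\frac{\|\x-\x_*\|^2}{z},\qquad \x=(x,y,z),\quad z>0, \]
where $\x_*$ is the expected limit. The choice of $V$ is classical. Its
sublevel sets are hyperbolic balls or horoballs, as in the lemmas of
Schwarz--Pick and Julia. The link between $T$ and the complex tangent is taken
from the proof of \cite[Proposition~4.1]{FN}, where it is used near the fixed
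point. Our observation is that it holds globally, and that an awkward
denominator cancels when it is substituted into $V$.

The other results of \cite{FN} concern the backward orbit
$O^-(\infty)=\bigcup_{n\ge1}T_\lambda^{-n}(\infty)$, whose points we call
\emph{prepoles}, and the \emph{escaping set} $I(T_\lambda)$ of non-prepoles
whose orbits tend to $\infty$. Apart from the point $\infty$, the set
\[ J=\overline{O^-(\infty)} \]
is the Julia set in the later theory of Warren \cite{W}. We prove these
results too, so that the whole analogue of Theorem~A is covered. No result of
\cite{FN} is assumed, and Theorem~A is not used. References to \cite{FN}
follow the numbering of its arXiv version.

\section{Statement of results}

All six theorems are stated in \cite{FN}, with the same numbers. A fixed point
$\x_*$ is \emph{attracting} if
$\|T_\lambda(\x)-\x_*\|<c\|\x-\x_*\|$ in a punctured neighbourhood of $\x_*$,
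for some $c<1$. Its \emph{basin} $\mathcal A(\x_*)$ consists of the points
whose orbits converge to it. The main theorem is the following.

\begin{theorem}\label{main}
Every $T_\lambda$ fixes the origin. For $\lambda>1$, the points
$(0,0,\pm\xi_0)$ are attracting fixed points, and their basins are exactly the
half-spaces $\{\pm z>0\}$. For $0<\lambda<1$, the origin is attracting. For
$0<\lambda\le1$, the basin $\mathcal A(\0)$ contains $\{z\ne0\}$.
\end{theorem}

The rest describe the dynamics on the plane $\R^2=\{z=0\}$.

\begin{theorem}\label{escape}
For all $\lambda>0$, the set $I(T_\lambda)$ is uncountable, totally
disconnected and without isolated points, and its closure is $J$.
\end{theorem}

\begin{theorem}\label{dense}
The escaping set is dense in $\R^2$ for $\lambda>\sqrt2$, but not for
$\lambda<\sqrt2$.
\end{theorem}

\begin{theorem}\label{conn}
The set $\overline{I(T_\lambda)}$ is connected if and only if $\lambda\ge1$.
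\end{theorem}

\begin{theorem}\label{blow}
Let $\lambda>0$ and put $E_k=\bigcup_{n=1}^{k-1}T_\lambda^{-n}(\infty)$. If an
open set $U\subseteq\R^3$ meets $\overline{I(T_\lambda)}$, then
$T_\lambda^k(U\setminus E_k)=(\R^3\cup\{\infty\})\setminus\{(0,0,\pm\lambda)\}$
for some $k$.
\end{theorem}

\begin{theorem}\label{periodic}
For all $\lambda>0$, every escaping point is a limit of periodic points.
\end{theorem}

Sections~\ref{s:T} and~\ref{s:half} contain the entire proof of
Theorem~\ref{main}. Section~\ref{s:plane} gives an explicit inverse for the
planar map, which removes the need for the derivative matrices of \cite{FN}.
Sections~\ref{s:itin} and~\ref{s:conn} prove Theorems~\ref{escape} and
\ref{conn}--\ref{periodic} by condensed forms of the arguments in \cite{FN}.
Theorem~\ref{dense} is proved in Section~\ref{s:dense}. That proof is longer
than the original one, but the original rests on an estimate that fails, as we
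explain there.

\section{The mapping $T$}\label{s:T}

Write $\x=(w,z)$ with $w=(x,y)$. Repeated reflection in the lines
$x\in\frac\pi4+\frac\pi2\Z$ and $y\in\frac\pi4+\frac\pi2\Z$ carries $w$ to a
point $\hat w\in[-\frac\pi4,\frac\pi4]^2$. Put $M=\|\hat w\|_\infty$ and
$u=\hat w/\|\hat w\|$, with $u$ any unit vector if $\hat w=0$. Let $m=M$ if
the number of reflections is even, and $m=\frac\pi2-M$ if it is odd. The map of
\cite{FN} is $T(\x)=A(Z(2\x))$, where the Zorich map $Z$ and the M\"obius map
$A$ are given by
\[ Z(2w,2z)=e^{2z}(u\sin2m,\ \cos2m),\qquad
A(v,t)=\frac{(2v,\ \|v\|^2+t^2-1)}{\|v\|^2+(t+1)^2}. \]
Substitution gives, throughout $\R^3$,
\begin{equation}\label{T}
T(w,z)=\frac{(u\sin2m,\ \sinh2z)}{\cosh2z+\cos2m}
=(u\Real\tan\zeta,\ \Imag\tan\zeta),\qquad \zeta=m+iz.
\end{equation}
Moreover,
\begin{equation}\label{m}
0\le m\le\|w\|.
\end{equation}
Indeed, $m=\|w\|_\infty$ on the central square. Any other $w$ is at
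$\ell^\infty$-distance $M$ from a non-zero point of $\frac\pi2\Z^2$, so
$\|w\|\ge\frac\pi2-M\ge m$.

By \eqref{T}, the map $T$ fixes $\0$, preserves the sign of $z$, and commutes
with $(w,z)\mapsto(w,-z)$. Its poles form the set
$P=\{\frac\pi2(j,k): j,k\in\Z,\ j+k\text{ odd}\}\subseteq\R^2$.

\section{Dynamics on the half-spaces}\label{s:half}

Let $\xi=\xi_0$ if $\lambda>1$ and $\xi=0$ otherwise, so that
$\lambda\tan(i\xi)=i\xi$. Put $\x_*=(0,0,\xi)$ and
$V(\x)=\|\x-\x_*\|^2/z$. The function $s(t)=(\sinh t)/t$, with $s(0)=1$, is
even and increases with $|t|$. By \eqref{xi},
\begin{equation}\label{mult}
\frac{\lambda}{\cosh^2\xi}=\frac{\min\{1,\lambda\}}{s(2\xi)}.
\end{equation}

\begin{lemma}\label{key}
If $z>0$ and $t=\max\{z,\xi\}$, then
\[ V(T_\lambda(\x))\le\min\{1,\lambda\}\,\frac{\tanh t}{t}\,V(\x). \]
\end{lemma}

\begin{proof}
By \eqref{m},
\[ |\sin(\zeta-i\xi)|^2=\sin^2m+\sinh^2(z-\xi)\le s(z-\xi)^2\,\|\x-\x_*\|^2. \]
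So at any point that is not a pole, whatever the sign of $z$, \eqref{T} gives
\begin{equation}\label{dist}
\|T_\lambda(\x)-\x_*\|=\lambda|\tan\zeta-\tan i\xi|
=\frac{\lambda|\sin(\zeta-i\xi)|}{|\cos\zeta|\cosh\xi}
\le\frac{\lambda\,s(z-\xi)}{|\cos\zeta|\cosh\xi}\,\|\x-\x_*\|.
\end{equation}
The height of $T_\lambda(\x)$ is
$\lambda\Imag\tan\zeta=\lambda z\,s(2z)/|\cos\zeta|^2$. Square \eqref{dist}
and divide by this height. The factor $|\cos\zeta|^2$ cancels, and
\eqref{mult} leaves
\[ V(T_\lambda(\x))\le\min\{1,\lambda\}\,
\frac{s(z-\xi)^2}{s(2z)\,s(2\xi)}\,V(\x). \]
Since $|z-\xi|\le t$ and $s\ge1$, the fraction is at most
$s(t)^2/s(2t)=(\tanh t)/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{dist}, the point $\x_*$ is fixed. As $\x\to\x_*$ we have
$\zeta\to i\xi$ by \eqref{m}, so the coefficient on the right of \eqref{dist}
tends to \eqref{mult}. This limit is less than $1$ when $\lambda\ne1$, and
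then $\x_*$ is attracting.

Let $\x_n$ be an orbit with heights $z_n>0$, and write $V_n=V(\x_n)$. By
Lemma~\ref{key}, $V_n$ is non-increasing. Hence
\[ (z_n-\xi)^2\le\|\x_n-\x_*\|^2=V_nz_n\le V_0z_n, \]
and $z_n$ is bounded. If $\lambda\ne1$, the factor in the lemma is at most
$\min\{\lambda,1/\lambda\}$, because $(\tanh t)/t$ is decreasing and equals
$1/\lambda$ at $\xi_0$. Thus $V_n\to0$. If $\lambda=1$, then either $V_n\to0$,
or $V_{n+1}/V_n\to1$ and the lemma forces $z_n\to0$. In every case
$V_nz_n\to0$, that is, $\x_n\to\x_*$.

The lower half-space follows by symmetry. For $\lambda>1$, the basins contain
no further points because $T_\lambda$ preserves the sign of $z$.
\end{proof}

\begin{remark}
For $\lambda\ne1$ we have also shown that
$\|\x_n-\x_*\|=O(\min\{\lambda,1/\lambda\}^{n/2})$, uniformly for $\x_0$ in
compact subsets of the upper half-space.
\end{remark}

\section{The invariant plane}\label{s:plane}

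Both $O^-(\infty)$ and $I(T_\lambda)$ lie in $\R^2$, where $T_\lambda$
restricts to $F(w)=\lambda u\tan m$. Non-constant quasiregular maps are open
\cite[Theorem~I.4.1]{R}. Hence $Z$, $T$ and $F$ are open, and so
\begin{equation}\label{back}
F^{-1}(J\cup\{\infty\})\subseteq J.
\end{equation}

Set $\mu=\lambda/\sqrt2$ and $c=(\frac\pi4,\frac\pi4)$. Let $\Delta$ be the
closed triangle with vertices $0$, $(\frac\pi2,0)$ and $c$. The reflections in
its sides,
\[ \sigma_0(x,y)=(x,-y),\qquad \sigma(x,y)=(y,x),\qquad
\rho(x,y)=(\tfrac\pi2-y,\tfrac\pi2-x), \]
generate a group $\Gamma$, and the images of $\Delta$ under $\Gamma$ tile the
plane. The images of the hypotenuse form the grid
$G=\{x\in\frac\pi2\Z\}\cup\{y\in\frac\pi2\Z\}$. The images of the side $[0,c]$
form the set $L=\{y\pm x\in\pi\Z\}$. The components of $\R^2\setminus L$ are
the diamonds $W(p)=\{w:\|w-p\|_1<\frac\pi2\}$, for $p\in P$.

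From the definitions of $u$ and $m$, the map $F$ commutes with $\sigma_0$ and
$\sigma$, and $F\circ\rho=\sigma\circ F$. Consequently $J$ is
$\Gamma$-invariant. On $\Delta$ we have $m=x$ and
\begin{equation}\label{F}
F(x,y)=\lambda\tan x\,\frac{(a,y)}{\sqrt{a^2+y^2}},\qquad
a=\min\{x,\tfrac\pi2-x\},\quad 0\le y\le a.
\end{equation}
Thus $F$ is a homeomorphism from $\Delta$ onto the sector
$\Sigma=\{0\le Y\le X\}\cup\{\infty\}$, with inverse
\begin{equation}\label{g}
g(X,Y)=(x,\ aY/X),\qquad x=\arctan(r/\lambda),\quad r=\sqrt{X^2+Y^2}.
\end{equation}

\begin{lemma}\label{branches}
Let $C=\{(t,\pm t):|t|\le\mu\}$ and $D=(\R^2\cup\{\infty\})\setminus C$. Then
$F(L)=C\subseteq L$, and each $F|_{W(q)}$ is a homeomorphism onto $D$, with
inverse $S_q$ say. If $p\in P$ has sufficiently large norm, then
$\overline{W(p)}\subseteq D$ and every $S_q$ is $\frac12$-Lipschitz on
$\overline{W(p)}$.
\end{lemma}

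\begin{proof}
The side $[0,c]$ is mapped onto $C\cap\Sigma$, and the other two sides of
$\Delta$ onto the rest of $\partial\Sigma$. By reflection, the eight tiles at
$q$, with their sides in $L$ removed, are mapped onto the eight sectors of
$D$. This proves the first assertions. On each sector, $S_q$ is $g$ composed
with isometries. For $r>\lambda$ we have
$g=(\frac\pi2-a,\ aY/X)$ with $a=\arctan(\lambda/r)$, so $\|Dg\|=O(r^{-2})$.
The last assertion follows since diamonds are convex.
\end{proof}

We call a pole \emph{far} if it satisfies the last assertion of the lemma.

\section{Itineraries}\label{s:itin}

For poles $p_0,\dots,p_n$, put $\Phi_n=S_{p_0}\circ\dots\circ S_{p_n}$. This
is defined on $D$, since every diamond lies in $D$. We call
\[ K_n=\Phi_n(D)=\{w:F^k(w)\in W(p_k)\text{ for }0\le k\le n\} \]
a \emph{cell}, and the prepole $\Phi_n(\infty)$ its \emph{centre}. An orbit
that enters $L$ stays in the bounded set $C$ thereafter. So every prepole is a
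centre, and every escaping point has an \emph{itinerary} $p_n\to\infty$,
defined by $F^n(w)\in W(p_n)$.

\begin{lemma}\label{shrink}
If $p_n\to\infty$, then $\diam K_n\to0$ and $\bigcap K_n$ is a single point,
which escapes.
\end{lemma}

\begin{proof}
Choose $N\ge1$ so that $p_n$ is far for $n\ge N$. For $n>N$, the compact set
$Y_n=S_{p_N}\circ\dots\circ S_{p_{n-1}}(\overline{W(p_n)})$ has diameter at
most $2^{N-n}\pi$, and $K_n\subseteq\Phi_{N-1}(Y_n)\subseteq K_{n-1}$. As
$\Phi_{N-1}$ is uniformly continuous on $\overline{W(p_N)}$, the cells shrink
to a point. Its $n$th iterate lies in $W(p_n)$, so it escapes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{escape} and \ref{periodic}]
Every neighbourhood of an escaping point contains a cell, by
Lemma~\ref{shrink}. Every neighbourhood of a prepole $\Phi_n(\infty)$ contains
the cell $\Phi_n(W(p))$, provided $\|p\|$ is large.

Every cell $K_n$ contains a prepole. It contains uncountably many escaping
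points, one for each continuation of $p_0,\dots,p_n$ that tends to infinity.
It also contains a periodic point: if $p$ is far, then $S_p\circ\Phi_n$ maps
$\overline{W(p)}$ continuously into itself, so it has a fixed point $w$ by
Brouwer's theorem, and $\Phi_n(w)$ is periodic.

This proves everything except total disconnectedness. On a connected subset of
$I(T_\lambda)$ the itinerary is constant, since the diamonds are open and
disjoint. By Lemma~\ref{shrink}, such a subset has at most one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
By Theorem~\ref{escape}, $U$ contains a prepole. As $T_\lambda$ is open, some
$T_\lambda^n(U\setminus E_n)$ contains a neighbourhood of $\infty$, and hence
a vertical beam over a period square of $T$. The next image is then all of
$\lambda A(Z(\R^3))=\lambda A(\R^3\setminus\{\0\})$, which is the stated set.
\end{proof}

\section{Connectedness of $J$}\label{s:conn}

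\begin{proof}[Proof of Theorem \ref{conn}]
Let $\lambda<1$. On $C$, the map $F$ acts by $t\mapsto\mu\tan t$, and
$|\mu\tan t|\le\frac{4\mu}\pi|t|$ with $\mu<\frac\pi4$. Hence
$L\subseteq\mathcal A(\0)$. This basin is open, since $\0$ is attracting, and
contains no prepole. So $J$ avoids $L$ but meets every diamond, and is
disconnected.

Let $\lambda\ge1$. On the $x$-axis, $F$ acts by $\lambda\tan x$. A pole-free
interval of length $\ell$ has $\ell\le\pi$, and its image has length at least
$\int(1+\tan^2x)\,dx\ge\ell+\ell^3/12$. So every interval contains a prepole,
and $\Gamma$-invariance gives
\begin{equation}\label{grid}
G\subseteq J.
\end{equation}
From any pole $p$, increasing the modulus of the larger coordinate traces a
half-line $H_p\subseteq G\cap D$. By \eqref{back}, the arc
$\Phi_{n-1}(H_{p_n}\cup\{\infty\})$ lies in $J$, and it joins the centre of
$K_n$ to that of $K_{n-1}$. By induction, every prepole is joined in $J$ to
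the connected set $G$. Hence $J$ is connected.
\end{proof}

\section{Density of the escaping set}\label{s:dense}

For $0<y<x<\frac\pi4$ we have $F(w)=\kappa w$ with
$\kappa=\lambda\tan x/\|w\|$, and $\kappa\to\mu$ as $w\to0$ and $y/x\to1$. If
$\mu<1$, a small open sector beside the diagonal is therefore invariant and
attracted to $0$. This proves the second half of Theorem~\ref{dense}, as in
\cite{FN}.

\begin{remark}
The proof of the first half in \cite{FN} uses Lemma~5.1 of that paper, which
asserts that the least singular value of $DF$ is at least $\mu$ almost
everywhere. The calculation there bounds eigenvalues instead. In orthonormal
polar frames, $DF$ tends to
$\mu\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ in the limit
just considered. This matrix has least singular value $\mu(\sqrt5-1)/2<\mu$,
so the assertion fails on an open set.
\end{remark}

We use area in place of length. Tsantaris \cite[\S3]{Ts} argues in this way
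for a two-to-one planar map arising from a Zorich map, under a hypothesis
strong enough to absorb the factor $2$. To reach the sharp constant we borrow
the standard device, familiar from tent maps, of offsetting one fold by two
steps of expansion.

From now on $\mu>1$. By \eqref{F}, almost everywhere on $\Delta$,
\begin{equation}\label{jac}
|\det DF|=\lambda^2\tan x\sec^2x\,\frac a{a^2+y^2}
\ge\mu^2\sec^2x=\mu^2+\tfrac12\|F\|^2,
\end{equation}
since $y\le a\le\tan x$. By symmetry, $|\det DF|\ge\mu^2+\frac12\|F\|^2$
almost everywhere in $\R^2$. The next lemma will separate the branch point $c$
from its image $(\mu,\mu)$.

\begin{lemma}\label{diag}
The set $J$ contains a point $(t,t)$ with $\frac\pi2-\mu<t\le\frac\pi4$.
\end{lemma}

\begin{proof}
Let $x_0=\arctan(\pi/(4\mu))$. Then
\[ \tfrac\pi2-x_0=\arctan(4\mu/\pi)\le\mu\arctan(4/\pi)<0.91\mu. \]
The compact set $E=J\cap\Delta\cap\{x\ge x_0\}$ contains a pole. Choose
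$(x,y)\in E$ minimizing $\delta=x-y$. It suffices to show that $\delta=0$, so
suppose that $\delta>0$.

Put $(X,Y)=\rho(x,y)\in J\cap\Sigma$ and $(x',y')=g(X,Y)$, with $r$ and $a'$
as in \eqref{g}. Then $(x',y')\in J$ by \eqref{back}. Also
$r\ge(X+Y)/\sqrt2\ge\pi/(2\sqrt2)$, so $x'\ge x_0$ and $(x',y')\in E$. Since
$X-Y=\delta$,
\[ \delta':=x'-y'=(x'-a')+a'\delta/X. \]
We show that $\delta'<\delta$, contrary to minimality.

If $r\le\lambda$, then $a'=x'\le r/\lambda\le X/\mu$, so
$\delta'\le\delta/\mu$. If $r>\lambda$, put $\alpha=X/\mu\in(1,\frac\pi2]$ and
$\beta=Y/\mu\in[0,0.91]$. Then
\[ x'-a'=2\arctan\frac r\lambda-\frac\pi2\le\frac r\lambda-1
\le\frac12\Bigl(\frac{r^2}{\lambda^2}-1\Bigr)=\frac{\alpha^2+\beta^2-2}4. \]
Using $a'\le\frac\pi4$, $X\ge\alpha$ and $\delta\ge\alpha-\beta>0$, we obtain
\[ 4(\delta-\delta')\ge Q(\alpha,\beta)
:=(\alpha-\beta)(4-\pi/\alpha)+2-\alpha^2-\beta^2. \]
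The function $Q$ decreases in $\beta$. Further, $Q(\alpha,0.91)$ decreases in
$\alpha$: its derivative is $4-2\alpha-0.91\pi/\alpha^2$, and
$\alpha^2(4-2\alpha)\le\frac{64}{27}<0.91\pi$. Therefore
\[ Q(\alpha,\beta)\ge Q(\tfrac\pi2,0.91)=3+\pi-\tfrac{\pi^2}4-1.91^2>0.02.
\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
By Theorem~\ref{escape}, it remains to show that $J=\R^2$. Suppose not. By
\eqref{grid} and $\Gamma$-invariance, every component of $\R^2\setminus J$ is
congruent to one in the square $B=(0,\frac\pi2)^2$. So there is a component
$\Omega\subseteq B$ of largest area. By \eqref{back}, $F$ maps components into
components. We need two facts.

\smallskip
(i) \emph{Distinct points of $B$ with the same image are exchanged by the
half-turn $\eta=\sigma\rho$ about $c$.} Indeed, $F\circ\eta=F$, so we may move
both points into $\Delta\cup\sigma\Delta$. The two triangles are mapped
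injectively onto $\Sigma$ and $\sigma\Sigma$. The only identifications are
thus between $w$ and $\sigma w=\eta w$ on the line $x+y=\frac\pi2$.

(ii) \emph{A component containing two points of the line $y=x$ contains the
segment between them.} Join the points by a path in the component, and fold
the path into $\{y\le x\}$ using $\sigma$. Together with its mirror image, it
forms a loop that avoids $J$ and winds once around each point of the segment
not on the loop. As $J$ is connected and unbounded, it contains no such point.

\smallskip
If $F$ were injective on $\Omega$, then \eqref{jac} would give
$\area F(\Omega)>\area\Omega$. So $\eta\Omega=\Omega$, by (i). Hence $\Omega$
meets the line $y=x$ at some $w$ and at $\eta w$, and $c\in\Omega$ by (ii).
Since $F$ is at most two-to-one on $\Omega$, we have
$\area F(\Omega)\ge\frac12\mu^2\area\Omega$. Thus $\mu\le\sqrt2<\frac\pi2$,
and the component $\Omega'$ containing $F(c)=(\mu,\mu)$ also lies in $B$.

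If $\Omega'$ met the line $x+y=\frac\pi2$, it would be $\rho$-invariant and
would contain $(\frac\pi2-\mu,\frac\pi2-\mu)$. By (ii), this contradicts
Lemma~\ref{diag}. Hence $F(\Omega)\subseteq\Omega'\subseteq B\cap\{x+y>\frac\pi2\}$,
where $F$ is injective by (i). On this triangle put $h(x,y)=\min\{x,y\}$.
Applying $\rho$ or $\eta$ to move into $\Delta$, we see from \eqref{jac} that
$|\det DF|\ge\mu^2/\sin^2h$ there. On $\Omega$, \eqref{jac} gives
\[ |\det DF|\ge1+(h\circ F)^2\ge2\,h\circ F\ge2\sin^2(h\circ F). \]
Changing variables twice,
\[ \area F^2(\Omega)\ge\int_{F(\Omega)}\frac{\mu^2}{\sin^2h}
\ge\frac12\int_\Omega\frac{\mu^2\,|\det DF|}{\sin^2(h\circ F)}
\ge\mu^2\area\Omega. \]
This contradicts the choice of $\Omega$.
\end{proof}

\end{document}
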